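\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\N{\mathrm N}
\newcommand\bn{{\mathbf n}}
\newcommand\bnk{{\mathbf n_\kappa}}
\newcommand\bp{{\mathbf p}}
\newcommand\bq{{\mathbf q}}
\newcommand\br{{\mathbf r}}
\newcommand\bbT{\mathbb T}
\newcommand\cT{\mathcal T}
\newcommand\cO{\mathcal O}
\newcommand\hgamma{\widehat\gamma}
\newcommand\hn{\widehat n}
\newcommand\eps{\varepsilon}
\newcommand\Op{O_{\mathrm p}}
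\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\ind[1]{\mathbf 1_{\{#1\}}}

\title{A short proof of asymptotic normality for fringe trees\\
in random trees with given vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berzunza Ojeda, Holmgren and Janson showed that fringe subtree counts in a
uniformly random plane tree with given vertex degrees have a joint normal
limit whenever their means tend to infinity. We give a short proof that uses
only two moments, the cycle lemma and Lindeberg's theorem. The proof also
answers their question whether the limiting covariance matrix is non-singular.

The main tool is a coupling, in the manner of H\'ajek, of the shuffled degree
sequence with a sequence of independent degrees.
\end{abstract}

\section{Introduction and main results}\label{Sintro}

This paper concerns the number of fringe trees of a given shape in a random
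plane tree with a prescribed number of vertices of each degree. We reprove, in
full generality, the central limit theorems of Berzunza Ojeda, Holmgren and
Janson \cite{BHJ} for these numbers, together with their moment estimates and
their criteria for positive variance.

Write $\bbT$ for the set of finite rooted plane trees. A tree $T\in\bbT$ has
$|T|$ vertices, a vertex $v$ has $d_T(v)$ children (its \emph{degree}), and
$n_T(i)$ vertices have degree $i$. The \emph{fringe tree} $T_v$ is formed by
$v$ and its descendants, and
\[
N_{T'}(T):=|\{v\in T:T_v=T'\}|.
\]
A \emph{degree statistic} is a sequence $\bn=(n(i))_{i\ge0}$ that equals
$(n_T(i))_{i\ge0}$ for some $T\in\bbT$, and $\cT_\bn$ is chosen uniformly among
all such $T$. Put $|\bn|:=\sum_i n(i)$, and let $\bp(\bn)$ be the probability
distribution given by $p_i(\bn):=n(i)/|\bn|$. The limit theorems are stated
under the following hypothesis.

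\begin{condition}\label{C1}
The degree statistics $\bnk$, $\kappa\ge1$, satisfy $|\bnk|\to\infty$ and
$p_i(\bnk)\to p_i$ for each $i\ge0$, where $\bp=(p_i)_{i\ge0}$ is a probability
distribution.
\end{condition}

For a probability distribution $\bp$ and $T,T'\in\bbT$, set
\begin{equation}\label{eta}
\pi_\bp(T):=\prod_i p_i^{n_T(i)},\qquad
\eta_\bp(T,T'):=(|T|-1)(|T'|-1)-\sum_i\frac{n_T(i)n_{T'}(i)}{p_i},
\end{equation}
and $\mu_\bn(T):=|\bn|\pi_{\bp(\bn)}(T)$. The limiting covariances are
\begin{equation}\label{gamma}
\gamma_\bp(T,T'):=\eta_\bp(T,T')\pi_\bp(T)\pi_\bp(T')+
\begin{cases}
\pi_\bp(T),&T=T',\\
N_{T'}(T)\pi_\bp(T)+N_T(T')\pi_\bp(T'),&T\ne T',
\end{cases}
\end{equation}
and their normalized versions are
\begin{equation}\label{hgamma}
\hgamma_\bp(T,T'):=\gamma_\bp(T,T')\big/\sqrt{\pi_\bp(T)\pi_\bp(T')}.
\end{equation}
Here and below, terms with coefficient $0$ are dropped and powers of $p_i$ are
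cancelled before the expression is evaluated. Then $\gamma_\bp(T,T')$ is a
polynomial in finitely many $p_i$. Since $N_{T'}(T)>0$ forces
$n_{T'}(i)\le n_T(i)$ for all $i$, $\hgamma_\bp(T,T')$ is a polynomial in
finitely many $\sqrt{p_i}$. Thus both are defined and continuous for all
$\bp$, and they agree with the quantities in \cite{BHJ}.

\begin{theorem}\label{TCLT}
Assume Condition \ref{C1} and fix $T_1,\dots,T_m\in\bbT$. Then, for
$1\le a,b\le m$,
\begin{align}
\E N_{T_a}(\cT_\bnk)&=\pi_\bp(T_a)|\bnk|+o(|\bnk|),\label{mean}\\
\Cov\bigl(N_{T_a}(\cT_\bnk),N_{T_b}(\cT_\bnk)\bigr)
&=\gamma_\bp(T_a,T_b)|\bnk|+o(|\bnk|),\label{cov}
\end{align}
and, with $\Gamma_\bp:=(\gamma_\bp(T_a,T_b))_{a,b=1}^m$,
\begin{equation}\label{clt}
\left(\frac{N_{T_a}(\cT_\bnk)-\E N_{T_a}(\cT_\bnk)}{\sqrt{|\bnk|}}\right)_{a=1}^m
\dto\N(0,\Gamma_\bp).
\end{equation}
The centring in \eqref{clt} may be replaced by $\mu_\bnk(T_a)$.

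If the trees $T_a$ are distinct, with $|T_a|>1$ and $\pi_\bp(T_a)>0$, then
$\Gamma_\bp$ is positive definite. In particular, if $|T|>1$ and
$\pi_\bp(T)>0$, then $\gamma_\bp(T,T)>0$ and
\begin{equation}\label{std}
\frac{N_T(\cT_\bnk)-\E N_T(\cT_\bnk)}{\sqrt{\Var N_T(\cT_\bnk)}}\dto\N(0,1).
\end{equation}
\end{theorem}

This is \cite[Theorem 1.5]{BHJ}, except that positive definiteness is shown
there only for $m=1$; the general case answers \cite[Problem 1.9]{BHJ}. The
next two results, \cite[Theorems 1.6 and 1.7]{BHJ}, remain informative for
trees with $\pi_\bp(T)=0$.

\begin{theorem}\label{Tmom}
Fix $T,T'\in\bbT$. Uniformly over all degree statistics $\bn$,
\[
\E N_T(\cT_\bn)=\mu_\bn(T)+O(1),\qquad
\Cov\bigl(N_T(\cT_\bn),N_{T'}(\cT_\bn)\bigr)=|\bn|\gamma_{\bp(\bn)}(T,T')+O(1).
\]
\end{theorem}

\begin{theorem}\label{TCLT2}
Assume Condition \ref{C1} and fix $T_1,\dots,T_m\in\bbT$ such that
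$\mu_\bnk(T_a)\to\infty$ for each $a$. Then, with
$\widehat\Gamma_\bp:=(\hgamma_\bp(T_a,T_b))_{a,b=1}^m$,
\begin{equation}\label{clt2}
\left(\frac{N_{T_a}(\cT_\bnk)-\E N_{T_a}(\cT_\bnk)}{\sqrt{\mu_\bnk(T_a)}}\right)_{a=1}^m
\dto\N(0,\widehat\Gamma_\bp).
\end{equation}
The centring may again be replaced by $\mu_\bnk(T_a)$.

Moreover, if $\mu_\bnk(T)\to\infty$, then $\hgamma_\bp(T,T)>0$ and \eqref{std}
holds, unless
\begin{enumerate}[label=\upshape(\roman*),nosep]
\item\label{e1} $|T|=1$, or
\item\label{e2} $T$ is a path and $p_1=1$, or
\item\label{e3} $T$ is a star (a root whose children are all leaves) and $p_0=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Laws of large numbers for fringe trees go back to Aldous \cite{Aldous}. The one
for $\cT_\bnk$, \cite[Theorem 1.3]{BHJ}, follows from Theorem \ref{Tmom} and
Chebyshev's inequality. Janson \cite{J16} proved asymptotic normality for
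conditioned Galton--Watson trees with finite offspring variance; like us, he
wrote the counts as cyclic sums along the degree sequence. The sequel
\cite{BHJ2} to \cite{BHJ} lets the tree $T$ grow and uses, among other tools,
Stein's method for Poisson approximation. Its normal limits for $N_T$ concern
a regime where the variance is asymptotic to the mean, so they do not cover
the theorems above.
\end{remark}

The proof in \cite{BHJ} computes joint factorial moments of order up to
$\sqrt{|\bnk|}$, with a summation over the ways in which marked fringe trees
can be nested. It then applies a multivariate extension, proved in an appendix
there, of a theorem of Gao and Wormald \cite{GW}. We need neither step.
Instead, we couple the shuffled degrees $X$ with independent degrees $Y$, so
that the two sequences differ in few places. The sequence of pairs $(X_j,Y_j)$
is itself a shuffle, and the coupling error is a combination of counts of rare
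words in it. Hence the variance estimate behind Theorem \ref{Tmom} also
controls this error, however slowly $\mu_\bnk(T)$ grows. What remains is a sum
of small, locally dependent terms.

The strategy is classical in statistics. H\'ajek \cite{H60,H61} used couplings
with independent variables for sampling without replacement and for linear
rank statistics. The closest precedent known to us is the work of Hallin,
Ingenbleek and Puri \cite{HIP}, who approximate serial rank statistics with a
fixed score function by sums of $m$-dependent variables with a linear
correction; see also \cite{HMT}. We use no theorem from these papers.

\subsection{Organization of the paper}
Section \ref{Swords} turns fringe trees into words. Section \ref{Smom} computes
two moments of word counts and proves Theorem \ref{Tmom}. The coupling and the
normal approximation are in Section \ref{Scoup}. Theorems \ref{TCLT} and
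\ref{TCLT2} are deduced in Section \ref{Spf}.

\subsection{Some notation}
Limits are taken as $\kappa\to\infty$, and $\kappa$ is often suppressed. The
normal law $\N(0,\Gamma)$ may be degenerate. We write $V=\Op(c)$ if $V/c$ is
tight. A \emph{shuffle} of a finite multiset is a list of its elements in
uniformly random order.

\section{Trees and words}\label{Swords}

For a word $u=u_1\cdots u_k$ over any alphabet, let $|u|:=k$ and let $n_u(i)$
be the number of letters equal to $i$. Then \eqref{eta} defines $\pi_\bp(u)$
and $\eta_\bp(u,u')$ for words as well. If $x$ is a word of length $n$, we read
its indices modulo $n$ and put
\[
N_u(x):=\sum_{j=1}^n\ind{x_{j+1}\cdots x_{j+k}=u}.
\]
In particular, $N_i(x)$ is the number of letters $i$ in $x$.

Let $u,u'$ have lengths $k,k'$. For each of the $k+k'-1$ shifts $s$ with
$-k'<s<k$, write $u$ on the positions $1,\dots,k$ and $u'$ on the positions
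$s+1,\dots,s+k'$. If they agree where they overlap, they merge into one word.
Let $\cO(u,u')$ be the list of these merged words, with one entry for each such
shift, and define
\begin{equation}\label{gammaw}
\gamma_\bp(u,u'):=\eta_\bp(u,u')\pi_\bp(u)\pi_\bp(u')+\sum_{z\in\cO(u,u')}\pi_\bp(z).
\end{equation}

The \emph{code} $w(T)$ of a tree $T$ lists its degrees in depth-first order. We
use two textbook facts; see \cite[Lemmas 6.1 and 6.3]{Pitman} or
\cite[Section 15]{J12}. First, $w$ is a bijection from $\bbT$ onto the set of
words $d_1\cdots d_k$ of non-negative integers whose partial sums
$\sum_{j\le l}(d_j-1)$ first reach $-1$ at $l=k$. Second (the cycle lemma), if
$d_1,\dots,d_k$ are non-negative integers with $\sum_{j\le k}(d_j-1)=-1$, then
exactly one of the $k$ cyclic shifts of $d_1\cdots d_k$ is a code.

By the first fact, no code is a proper prefix of another. In $w(T)$, the word
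$w(T_v)$ starts at the position of the vertex $v$. Hence, in any sequence that
contains a copy of $w(T)$,
\begin{equation}\label{prefix}
w(T')\text{ starts at the position of }v\in T\iff T_v=T'.
\end{equation}

\begin{lemma}\label{Lwords}
Let $X$ be a shuffle of the multiset with $n(i)$ letters $i$, where $\bn$ is a
degree statistic. Then $(N_T(\cT_\bn))_{T\in\bbT}$ has the same law as
$(N_{w(T)}(X))_{T\in\bbT}$. Furthermore,
$\gamma_\bp(w(T),w(T'))=\gamma_\bp(T,T')$ for all $\bp$, $T$ and $T'$.
\end{lemma}

\begin{proof}
By the cycle lemma, one cyclic shift of $X$ is a code, and each tree with
degree statistic $\bn$ arises from exactly $|\bn|$ values of $X$. We may
therefore take this shift to be $w(\cT_\bn)$. Cyclic shifts do not change the
counts $N_u$, so \eqref{prefix} gives the first claim.

By \eqref{prefix} again, the shifts $s\ge0$ contribute $N_{T'}(T)$ copies of
$w(T)$ to $\cO(w(T),w(T'))$, and the shifts $s\le0$ contribute $N_T(T')$ copies
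of $w(T')$. The shift $s=0$ contributes only if $T=T'$, and then no other shift
does. Thus \eqref{gammaw} reduces to \eqref{gamma}.
\end{proof}

\section{Moment computations}\label{Smom}

Throughout this section, $u$ and $u'$ are words of lengths $k$ and $k'$. Let
$Z$ be a random word of length $n\ge k+k'$ with exchangeable letters, and put
$P(u):=\P(Z_1\cdots Z_k=u)$. Then $\E N_u(Z)=nP(u)$. For each position of $u$,
there are $k+k'-1$ positions of $u'$ that overlap it. Each of the others gives
a joint occurrence with probability $P(uu')$, where $uu'$ is the concatenation.
Hence
\begin{equation}\label{exch}
\Cov\bigl(N_u(Z),N_{u'}(Z)\bigr)
=n\sum_{z\in\cO(u,u')}P(z)-n(k+k'-1)P(uu')+n^2\bigl(P(uu')-P(u)P(u')\bigr).
\end{equation}
We apply this first to a shuffle and then to independent letters. For codes,
the first calculation is essentially the one in \cite[Section 4]{BHJ}, but we
shall need it for arbitrary words.

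\begin{lemma}\label{Lshuffle}
Let $X$ be a shuffle of a multiset of $n$ letters, of which $nq_i$ equal $i$.
Then, with implicit constants depending only on $k$ and $k'$,
\begin{gather}
\E N_u(X)=n\pi_\bq(u)+O(1),\qquad
\Cov\bigl(N_u(X),N_{u'}(X)\bigr)=n\gamma_\bq(u,u')+O(1),\label{shuf}\\
\E\bigl(N_u(X)-n\pi_\bq(u)\bigr)^2=O\bigl(1+n\pi_\bq(u)\bigr).\label{L2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\pi=\pi_\bq$. We may assume $n\ge k+k'$, since otherwise every term in
\eqref{shuf} is bounded. Uniformly in $\bq$,
\[
P(u)=\frac{\prod_i\prod_{0\le l<n_u(i)}(q_i-l/n)}{\prod_{0\le l<k}(1-l/n)}
=\pi(u)+\frac{\pi(u)}n\biggl(\binom k2-\sum_i\frac1{q_i}\binom{n_u(i)}2\biggr)+O(n^{-2}),
\]
where the coefficient of $1/n$ is a polynomial in $\bq$ and is $O(1)$. This
gives the mean. Apply the expansion to $u$, $u'$ and $uu'$. Since
$\binom{x+y}2-\binom x2-\binom y2=xy$, we obtain
\[
P(uu')-P(u)P(u')=\frac{\pi(u)\pi(u')}n\Bigl(kk'-\sum_i\frac{n_u(i)n_{u'}(i)}{q_i}\Bigr)+O(n^{-2}).
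\]
Inserting these estimates in \eqref{exch} gives the covariance. Finally,
$\pi(z)\le\pi(u)$ for $z\in\cO(u,u)$, so
$\gamma_\bq(u,u)\le\bigl((k-1)^2+2k-1\bigr)\pi(u)$, and \eqref{L2} follows from
\eqref{shuf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmom}]
Combine Lemma \ref{Lwords} with \eqref{shuf}.
\end{proof}

With independent letters, the letter counts fluctuate, and we subtract their
linear effect. For a probability distribution $\bq$ with $\pi_\bq(u)>0$ and a
word $y$ of length $n$, let
\begin{equation}\label{G}
G_u(y):=N_u(y)-n\pi_\bq(u)-\pi_\bq(u)\sum_{l=1}^k\Bigl(\frac{N_{u_l}(y)}{q_{u_l}}-n\Bigr).
\end{equation}

\begin{lemma}\label{Liid}
Let $Y$ consist of $n\ge k+k'$ independent letters with law $\bq$, where
$\pi_\bq(u)\pi_\bq(u')>0$. Then $\E G_u(Y)=0$ and
$\Cov\bigl(G_u(Y),G_{u'}(Y)\bigr)=n\gamma_\bq(u,u')$.
\end{lemma}

\begin{proof}
The mean is clear. Omit the argument $Y$, write $\pi=\pi_\bq$, and let
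$L_u:=\pi(u)\sum_i n_u(i)N_i/q_i$, so that $G_u=N_u-L_u$ up to a constant. Now
$P=\pi$, and the last term of \eqref{exch} vanishes. Taking one of the two
words to be a single letter $i$, we get
$\Cov(N_i,N_u)=n\pi(u)(n_u(i)-kq_i)$. Applying this to $u'$ and summing,
\begin{equation}\label{covL}
\Cov(L_u,N_{u'})=n\pi(u)\pi(u')\Bigl(\sum_i\frac{n_u(i)n_{u'}(i)}{q_i}-kk'\Bigr).
\end{equation}
When $u'$ is a single letter $i$, this says $\Cov(L_u,N_i)=\Cov(N_u,N_i)$. So
$G_u$ is uncorrelated with the letter counts, and hence with $L_{u'}$.
Therefore $\Cov(G_u,G_{u'})=\Cov(N_u,N_{u'})-\Cov(L_u,N_{u'})$, which equals
$n\gamma_\bq(u,u')$ by \eqref{exch} and \eqref{covL}.
\end{proof}

\section{Comparison with independent letters}\label{Scoup}

Fix a finite alphabet $A$. For each $\kappa$, let $X$ be a shuffle of a
multiset of $n$ letters from $A$, of which $n(i)=nq_i$ equal $i$, and let $Y$
consist of $n$ independent letters with law $\bq$. Both $n$ and $\bq$ depend on
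$\kappa$.

\begin{lemma}\label{Lcoup}
The words $X$ and $Y$ can be coupled so that, for every fixed word $u$ with
$\mu:=n\pi_\bq(u)\to\infty$,
\[
N_u(X)-\mu=G_u(Y)+\Op(\mu^{1/4}).
\]
\end{lemma}

\begin{proof}
Draw a second multiset, whose letter counts $\hn=(\hn(i))_{i\in A}$ are
multinomial with parameters $n$ and $\bq$. Match the two multisets into $n$
pairs: form $\min(n(i),\hn(i))$ pairs $(i,i)$ for each $i$, and match the
remaining letters by any fixed rule. Exactly $|\hn(i)-n(i)|$ pairs then consist
of $i$ and a different letter. Given $\hn$, let $Z$ be a shuffle of the $n$
pairs, and let $X$ and $Y$ be its words of first and second coordinates. Given
$\hn$, each of them is a shuffle of its own multiset, so $X$ and $Y$ have the
required laws.

Let $u=u_1\cdots u_k$, and put $\eps_l:=\hn(u_l)/n(u_l)-1$ and
$\eps:=\max_l|\eps_l|$. The variable $\hn(u_l)$ is binomial with mean
$n(u_l)\ge\mu$. Thus $\E\eps_l^2\le1/\mu$, and so $\eps=\Op(\mu^{-1/2})$.

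For a word $z$ of length $k$ over $A\times A$, with coordinate words $x$ and
$y$, let $c_z:=\ind{x=u}-\ind{y=u}$. Let $\br$ be the empirical distribution of
the $n$ pairs; its marginals are $\bq$ and $\hn/n$. Then
\begin{align}
\sum_z c_zN_z(Z)&=N_u(X)-N_u(Y),\label{c1}\\
\sum_z c_z\,n\pi_\br(z)&=\mu-\mu\prod_{l=1}^k(1+\eps_l)
=-\mu\sum_{l=1}^k\eps_l+\Op(1).\label{c2}
\end{align}

Suppose that $c_z\ne0$, so that exactly one of $x$ and $y$ is $u$. Every pair
$z_l$ contains the letter $u_l$, and thus $r_{z_l}\le(1+\eps)q_{u_l}$. For at
least one $l$, the other letter of the pair is different, and then
$r_{z_l}\le\eps q_{u_l}$. Consequently,
\[
n\pi_\br(z)\le\mu\eps(1+\eps)^{k-1}=\Op(\mu^{1/2}).
\]
Apply \eqref{L2} to the shuffle $Z$, conditionally on $\hn$. By Chebyshev's
inequality,
\[
N_z(Z)-n\pi_\br(z)=\Op(\mu^{1/4}).
\]
The number of words $z$ is fixed, so \eqref{c1} and \eqref{c2} give
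\[
N_u(X)-\mu=N_u(Y)-\mu-\mu\sum_{l=1}^k\eps_l+\Op(\mu^{1/4}).
\]
By \eqref{G}, the right-hand side is $G_u(Y)+\Op(\mu^{1/4})$.
\end{proof}

The next lemma is the usual blocking argument for $m$-dependent sums, as in
\cite{HR}.

\begin{lemma}\label{Lblock}
Fix words $w_1,\dots,w_m$ with $\mu_a:=n\pi_\bq(w_a)\to\infty$, and real
numbers $t_1,\dots,t_m$. Let $S:=\sum_a t_a\mu_a^{-1/2}G_{w_a}(Y)$. If
$\Var S\to\sigma^2$, then $S\dto\N(0,\sigma^2)$.
\end{lemma}

\begin{proof}
By \eqref{G}, $G_u(Y)=\sum_{j=1}^n g_j$, where
\[
g_j:=\ind{Y_{j+1}\cdots Y_{j+|u|}=u}
-\sum_{l=1}^{|u|}\frac{\pi_\bq(u)}{q_{u_l}}\ind{Y_{j+l}=u_l}+(|u|-1)\pi_\bq(u).
\]
Each of the $|u|+1$ random terms lies in $[0,1]$ and has mean $\pi_\bq(u)$.
Hence $\E g_j=0$, $|g_j|\le|u|$ and $\E|g_j|\le2|u|\pi_\bq(u)$, which gives
$\E g_j^2=O(\pi_\bq(u))$. Let $k:=\max_a|w_a|$ and $\mu_*:=\min_a\mu_a\le n$.
Then $S=\sum_{j=1}^n\xi_j$, where $\xi_j$ depends only on the letters in the
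window $\{j+1,\dots,j+k\}$ and, uniformly in $j$,
\[
\E\xi_j=0,\qquad|\xi_j|=O(\mu_*^{-1/2}),\qquad\E\xi_j^2=O(1/n).
\]

Cut the cycle of $n$ positions into $\lceil n/\ell\rceil$ arcs of length at
most $\ell:=\lceil\mu_*^{1/4}\rceil$. Let $R$ be the sum of those $\xi_j$ whose
window is not contained in one arc. There are $O(n/\ell)$ such terms, and each
window meets fewer than $2k$ others, so $\E R^2=O(1/\ell)\to0$. Grouping the
other terms by arcs, we see that $S-R$ is a sum of independent centred
variables. They are uniformly bounded by $O(\ell\mu_*^{-1/2})=o(1)$, and their
total variance tends to $\sigma^2$. The claim follows from Lindeberg's theorem,
or from Chebyshev's inequality if $\sigma=0$.
\end{proof}

\section{Proof of Theorems \ref{TCLT} and \ref{TCLT2}}\label{Spf}

\begin{proof}[Proof of Theorem \ref{TCLT2}]
Let $X$ be the shuffle in Lemma \ref{Lwords} for $\bnk$, and let $w_a:=w(T_a)$
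and $\mu_a:=\mu_\bnk(T_a)$. Fix $K$ larger than every degree in
$T_1,\dots,T_m$, and replace each letter of $X$ that exceeds $K$ by $K$. This
changes neither the counts $N_{w_a}(X)$ nor the frequencies of the letters in
the $w_a$, and it puts us in the setting of Section \ref{Scoup}.

Fix real $t_1,\dots,t_m$ and define $S$ as in Lemma \ref{Lblock}. By Lemma
\ref{Lcoup},
\[
\sum_a t_a\frac{N_{w_a}(X)-\mu_a}{\sqrt{\mu_a}}-S\longrightarrow0
\qquad\text{in probability.}
\]
By Lemmas \ref{Liid} and \ref{Lwords} and the continuity of $\hgamma$,
\[
\Var S=\sum_{a,b}t_at_b\,\hgamma_{\bp(\bnk)}(T_a,T_b)
\longrightarrow\sum_{a,b}t_at_b\,\hgamma_\bp(T_a,T_b).
\]
Lemma \ref{Lblock} and the Cram\'er--Wold device now give \eqref{clt2} with the
centring $\mu_a$. By Theorem \ref{Tmom}, the two centrings differ by $O(1)$.

If $\mu_\bnk(T)\to\infty$, then Theorem \ref{Tmom} also gives
$\Var N_T(\cT_\bnk)/\mu_\bnk(T)\to\hgamma_\bp(T,T)$. So \eqref{std} holds
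whenever this limit is positive, and Lemma \ref{Lexc} below completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TCLT}]
Theorem \ref{Tmom} and continuity give \eqref{mean} and \eqref{cov}, and allow
either centring. If $\pi_\bp(T_a)=0$, then $\gamma_\bp(T_a,T_b)=0$ for all $b$
by \eqref{hgamma}, and the $a$th coordinate in \eqref{clt} tends to $0$ in
$L^2$ by \eqref{cov}. The other trees satisfy
$\mu_\bnk(T_a)/|\bnk|\to\pi_\bp(T_a)>0$, and for them \eqref{clt} is a
rescaling of \eqref{clt2}. Positive definiteness is Lemma \ref{Lpos} below, and
\eqref{std} then follows from \eqref{cov} and \eqref{clt}.
\end{proof}

It remains to decide when the variance can vanish. Since Lemma \ref{Liid} is an
exact identity, it is enough to evaluate the counts on a few particular words.
Janson \cite{J15} used a similar idea for other models of random trees.

\begin{lemma}\label{Lpos}
If $T_1,\dots,T_m$ are distinct, with $|T_a|>1$ and $\pi_\bp(T_a)>0$, then
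$\Gamma_\bp$ is positive definite.
\end{lemma}

\begin{proof}
Let $w_a:=w(T_a)$, and apply Lemma \ref{Liid} with $\bq=\bp$ and
$n=2\max_a|T_a|$. The variable $\sum_a t_aG_{w_a}(Y)$ has mean $0$ and variance
$n\,t^{\mathsf T}\Gamma_\bp t$. Suppose that this variance is $0$ for some
$t\ne0$. Then, by \eqref{G}, there is a function $\varphi$ such that
\begin{equation}\label{phi}
\sum_a t_aN_{w_a}(y)=\sum_{j=1}^n\varphi(y_j)
\end{equation}
for every word $y$ of length $n$ with letters in the support of $\bp$. Each
$w_a$ begins with a non-zero letter and ends with $0$, so it does not occur in
a constant word. Taking $y$ constant, we find that $\varphi=0$ on the support.

Now let $T_b$ be a smallest tree with $t_b\ne0$, and take $y=w_b0\cdots0$. Any
occurrence of $w_a$ in $y$ starts inside $w_b$, so $N_{w_a}(y)=N_{T_a}(T_b)$ by
\eqref{prefix}. This is $1$ for $a=b$, and $0$ for every other $a$ with
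$t_a\ne0$. Thus \eqref{phi} gives $t_b=0$, a contradiction.
\end{proof}

The last lemma is \cite[Lemma 5.2]{BHJ}, and its proof is a shortened form of
the calculation there.

\begin{lemma}\label{Lexc}
Outside the cases \ref{e1}--\ref{e3} of Theorem \ref{TCLT2},
$\hgamma_\bp(T,T)>0$.
\end{lemma}

\begin{proof}
Let $|T|>1$. By Lemma \ref{Lpos}, we may assume that $\pi_\bp(T)=0$. Then
\eqref{eta}--\eqref{hgamma} give
\[
\hgamma_\bp(T,T)=1-\sum_{v\in T}n_T(d_T(v))\prod_{v'\ne v}p_{d_T(v')}.
\]
Choose a vertex $v$ with $p_{d_T(v)}=0$. The terms of all other vertices
vanish, and so does the term of $v$ unless $n_T(d_T(v))=1$. In either case,
$\hgamma_\bp(T,T)=1-\prod_{v'\ne v}p_{d_T(v')}$. This is positive unless all
vertices other than $v$ have the same degree $i$, with $p_i=1$. If $i\ge1$,
then $v$ is the only leaf, so $T$ is a path and $i=1$; this is \ref{e2}. If
$i=0$, then $v$ is the only non-leaf, which is \ref{e3}.
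\end{proof}

\end{document}
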